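\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Donaldson's theorem on balanced metrics for complete\\[3pt] K\"ahler manifolds and Cartan-Hartogs domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract}\quad
We extend to noncompact manifolds Donaldson's theorem that a K\"ahler metric of constant scalar curvature is a limit of balanced metrics. First, on a complete manifold of bounded geometry, we show that the Bergman function can be prescribed exactly if and only if the linearized scalar curvature equation has solutions with bounded derivatives. Next, we show that on a Gromov hyperbolic manifold with a spectral gap the Poisson equation with bounded data has a solution with bounded gradient. We conclude that the complete K\"ahler-Einstein metric is a smooth uniform limit of rescaled complete balanced metrics on every Cartan-Hartogs domain, on bounded convex domains of finite type, on strictly pseudoconvex domains with $C^2$ boundary, and on every simply connected complete K\"ahler manifold of pinched negative curvature.

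\smallskip
\noindent\textbf{Key words:} Balanced metrics $\cdot$ Bergman function expansion $\cdot$ K\"ahler-Einstein metrics $\cdot$ Cartan-Hartogs domains $\cdot$ Gromov hyperbolicity

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 32Q15 $\cdot$ 32Q20 $\cdot$ 32A25 $\cdot$ 53C55

\section{Introduction}

Let $(L,h)$ be a positive Hermitian line bundle on a connected complex manifold $M$ of dimension $n$. Writing $h=e^{-\phi}$ locally, put
$$g_{i\bar j}=\phi_{i\bar j},\qquad \omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi,\qquad dV=\frac{\omega^n}{n!},\qquad \Delta=g^{i\bar j}\partial_i\partial_{\bar j}.$$
If $(s_i)$ is an orthonormal basis of the space of holomorphic sections of $L^k$ that are square integrable for $h^k$ and $dV$, the Bergman function is
$$\ep(k,h)=\sum_i|s_i|^2_{h^k}.$$
The metric $k\omega$ is \emph{balanced} if this function is a positive constant. Under suitable assumptions
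\begin{equation}\label{exp}
\ep(k,h)\sim k^n+a_1k^{n-1}+a_2k^{n-2}+\cdots,
\end{equation}
where the $a_j$ are polynomials in the curvature and its covariant derivatives, and $2a_1$ is the scalar curvature; see Lu \cite{Lu} and Engli\v s \cite{E1}.

Donaldson \cite{D1} proved that if $M$ is compact, $\mathrm{Aut}(M,L)/\mathbb C^*$ is discrete and $\omega$ has constant scalar curvature (is cscK), then there are metrics $\omega_k\to\omega$ with $k\omega_k$ balanced. The noncompact problem was taken up by Engli\v s \cite{E2}; see also Bommier-Hato-Engli\v s-Youssfi \cite{BEY}. The noncompact examples in the literature are homogeneous manifolds (Loi-Mossa \cite{LM}) and special metrics whose Bergman function can be computed (Feng-Tu \cite{FT}, Bi-Feng-Tu \cite{BFT}, Cannas Aghedu-Loi \cite{CL}). Sun-Sun \cite{SS} solved a related model problem on the plane by a gradient flow.

The Cartan-Hartogs domains
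$$\Omega(\mu,d_0)=\{(z,w)\in\Omega\times\mathbb C^{d_0}:\|w\|^2<N(z,\bar z)^\mu\},\qquad\mu>0,$$
have served as a test case. Here $\Omega\subset\mathbb C^d$ is an irreducible bounded symmetric domain with generic norm $N$. Loi-Zedda \cite{LZ} showed, for $d_0=1$, that no multiple of their standard metric is balanced unless the domain is a ball. Feng \cite{F} showed that for $d>1$, again apart from the ball, no invariant complete metric has constant $a_1$ and $a_2$. One should therefore let the metric vary with $k$, as Donaldson does. The purpose of this paper is to prove his theorem in a noncompact form that applies to these domains and to large classes of manifolds with no symmetry.

A metric has \emph{bounded geometry} if it is complete, its injectivity radius is positive, and its curvature is bounded with all covariant derivatives. Let $C_b^m$ be the space of tensors with bounded continuous covariant derivatives up to order $m$, with norm $\|\cdot\|_m$, and let $C_b^\infty=\bigcap C_b^m$. Our potentials lie in
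$$\E=\{u\in C^\infty(M,\mathbb R): du\in C_b^\infty\}.$$
They may be unbounded, and this is essential. A subset of $\E$ is called bounded if the differentials of its elements are bounded in every $C^m_b$. We write
$$h_u=he^{-u},\qquad \omega_u=\omega+\frac{\sqrt{-1}}{2\pi}\partial\bar\partial u,\qquad
\D u=\Delta^2u+\mathrm{Ric}^{i\bar j}u_{i\bar j}=-2\frac{d}{dt}\Big|_{t=0}a_1(\omega_{tu}).$$
Our main results are the following three theorems.

\begin{Theorem}\label{T1}
Suppose that $\omega$ is cscK and has bounded geometry. Let $\G$ be a group, possibly trivial, of biholomorphisms of $M$, each of which lifts to an automorphism of $(L,h)$. The following are equivalent.

$(\mathrm i)$ For every $\G$-invariant real $f\in C_b^\infty$ there are a $\G$-invariant $u\in\E$ and a constant $c$ with $\D u=f+c$.

$(\mathrm{ii})$ For every $\G$-invariant real $f\in C_b^\infty$ there are, for all large $k$, $\G$-invariant $u_k\in\E$ and constants $C_k>0$ such that the sequence $(ku_k)$ is bounded in $\E$ and
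$$\ep(k,h_{u_k})=C_k(1+k^{-2}f).$$

When they hold, $u_k$ can be chosen so that $du_k$ has an asymptotic expansion in powers of $1/k$ in $C_b^\infty$. In particular, taking $f=0$, there are complete $\G$-invariant metrics $\omega_k=\omega_{u_k}$ such that
\begin{equation}\label{bal}
k\omega_k\ \text{is balanced for all large }k,\qquad \|\omega_k-\omega\|_m=O(1/k)\ \text{for every }m.
\end{equation}
\end{Theorem}

In the next two theorems $\omega$ is the complete K\"ahler-Einstein metric with $\mathrm{Ric}=-g$, and $L$ is the canonical bundle with its induced metric. On a domain $L$ is trivial, so $\ep(k,h)$ comes from a weighted Bergman space of functions.

\begin{Theorem}\label{T2}
Let $(M,\omega)$ be a K\"ahler-Einstein manifold with $\mathrm{Ric}=-g$ and bounded geometry. Suppose that it is Gromov hyperbolic and that the bottom $\lambda_0$ of the $L^2$ spectrum of $-\Delta$ is positive. Then there are complete metrics $\omega_k$ satisfying \eqref{bal}. This applies to the K\"ahler-Einstein metric of

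$(\mathrm a)$ every simply connected complete K\"ahler manifold whose sectional curvature lies between two negative constants;

$(\mathrm b)$ every smoothly bounded convex domain of finite type;

$(\mathrm c)$ every bounded strictly pseudoconvex domain with $C^2$ boundary in $\mathbb C^n$, $n\ge2$.
\end{Theorem}

\begin{Theorem}\label{T3}
On every Cartan-Hartogs domain $\Omega(\mu,d_0)$ there are complete metrics $\omega_k$ satisfying \eqref{bal}. They are invariant under the group $\G$ generated by the lifts of $\mathrm{Aut}(\Omega)$ and the unitary transformations of $w$.
\end{Theorem}

\begin{Remark}\rm
$(\mathrm i)$ Under Donaldson's hypotheses $\D$ is self-adjoint and its kernel consists of the constants. Hence Theorem \ref{T1} contains his existence theorem. Taking $\G$ to be the deck group, it also gives invariant balanced metrics, defined by square integrable sections, on every infinite Galois covering of such a manifold.

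$(\mathrm{ii})$ Condition (i) is sufficient for \eqref{bal} but not necessary. It fails on flat $\mathbb C^n$ with $\G$ trivial, as one sees by averaging $f=\tanh(\mathrm{Re}\,z_1)$ over large balls. We prove nothing about small $k$, about uniqueness, or about arbitrary bounded pseudoconvex domains.
\end{Remark}

The proof starts from Donaldson's formal solution. He corrects it by a moment map argument in a space of finite dimension, whereas we invert the linearized equation in the supremum norm. At low frequencies this equation is close to $\D$. At all higher frequencies it is close to an explicit function of the Laplacian. On compact manifolds, the relation with $\D$ appears in Fine \cite{Fi}, and the comparison of the Berezin transform with the heat operator in Donaldson \cite{D2} and Liu-Ma \cite{LiM}. To handle unbounded potentials we use the formula of Kerzman-Stein \cite{KS}, and to verify (i) we use Ancona's potential theory \cite{A1,A2}.

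Section 2 shows that the Bergman function depends analytically on a potential with bounded derivatives. Section 3 inverts the linearization and proves Theorem \ref{T1}. Section 4 treats the Poisson equation, and Section 5 contains the proofs of Theorems \ref{T2} and \ref{T3}.

\section{The Bergman function for unbounded potentials}

We write $|xy|$ for the distance, normalized so that a tangent vector $W$ has length squared $g_{i\bar j}W^i\overline{W^j}$. In this section the background metric is any $h_{u'}$ with $u'$ in a fixed bounded subset of $\E$ and $\omega_{u'}\ge\omega/2$. These metrics have uniformly bounded geometry, so their norms $\|\cdot\|_m$ are uniformly equivalent and their balls grow at most exponentially in volume. The symbols $dV$, $\Delta$ and $L^2$ refer to the background metric, $P$ is its Bergman projection for $L^k$, and $\ep_0(x)=P(x,x)$. The integer $k$ is large, and constants depend neither on $k$ nor on $u'$.

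We use the following known estimates.

\begin{Lemma}\label{known}
For all $m$ and $N$,
\begin{gather}
|\nabla^mP(x,y)|\le Ck^{n+m/2}e^{-c\sqrt k|xy|},\label{decay}\\
\Big\|k^{-n}\ep_0-\sum_{j=0}^Na_j(\omega_{u'})k^{-j}\Big\|_m\le Ck^{-N-1},\qquad a_0=1.\label{diag}
\end{gather}
For $W\in T_xM$ with $|W|\le k^{1/4}$,
\begin{equation}\label{near}
k^{-2n}\big|P(x,\exp_x(W/\sqrt k))\big|^2=\Big(1+\frac{q_x(W)}k\Big)e^{-|W|^2}+O(k^{-3/2}e^{-c|W|})+O(k^{-\infty}),
\end{equation}
where $q_x$ is an even polynomial with bounded degree and coefficients. Formula \eqref{near} may be differentiated in $W$.
\end{Lemma}

Formulas \eqref{diag} and \eqref{near} follow from the off-diagonal expansion of Dai-Liu-Ma \cite{DLM}; see also \cite[Chapter 4]{MM1}. In that expansion the coefficient of $k^{-r/2}$ has the parity of $r$, and it vanishes for $r=1$ in the K\"ahler case. For \eqref{decay}, and for the expansion on manifolds of bounded geometry, see Ma-Marinescu \cite{MM2} and Kordyukov-Ma-Marinescu \cite{KMM}. The constants depend only on the bounds for the geometry.

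Let $\X$ be the Banach space of real $C^2$ functions, modulo constants, with finite norm $\|v\|_\X=\|dv\|_1$. For $\|v\|_\X<1$ put $\ep_v=\ep(k,h_{u'+v/k})$. Note that the space of square integrable sections changes with $v$. Define
\begin{equation}\label{S}
Sv(x)=\frac1{\ep_0(x)}\int_M\Big[\Big(1-\frac{\Delta_y}k\Big)|P(x,y)|^2\Big]v(y)\,dV(y).
\end{equation}
By \eqref{decay} this makes sense for continuous $v$ of at most linear growth, and $S1=1$.

\begin{Lemma}\label{analytic}
The map $v\mapsto k^{-n}\ep_v$ extends to a holomorphic map from the unit ball of the complexification of $\X$ into $C_b^2$, bounded by $Ck$. The differential of $v\mapsto\ep_v$ at $0$ is $-\ep_0(I-S)$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} Choose $r\in\E$ that differs from the distance to a fixed point by a bounded function, and fix $A>0$. By \eqref{decay} and Schur's test, $P$ is bounded on $L^2(e^{-Ar}dV)$. We claim that $Ps=s$ for every holomorphic section $s$ in this space.

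Let $\chi_R$ be a cutoff equal to $1$ for $r\le R$ and to $0$ for $r\ge R+1$. Let $\psi_R\le Ar$ be equal to $Ar$ for $r\le R+1$ and constant for $r\ge R+2$. Both can be chosen with first and second derivatives bounded independently of $R$. For large $k$, H\"ormander's estimate on the complete manifold $M$ gives $w_R$ with $\bar\partial w_R=s\,\bar\partial\chi_R$ and
$$\int|w_R|^2e^{-\psi_R}dV\le C\int_{r\ge R}|s|^2e^{-Ar}dV\longrightarrow0.$$
Since $\psi_R$ is bounded, the holomorphic sections $\chi_Rs-w_R$ lie in $L^2$ and are fixed by $P$. They tend to $s$ in $L^2(e^{-Ar}dV)$, which proves the claim.

\textbf{Step 2.} For complex $v$ with $\|v\|_\X<1$ set
$$\theta=v-\ln\frac{\omega_{u'+v/k}^n}{\omega_{u'}^n},\qquad P_\theta=e^{-\theta/2}Pe^{\theta/2}.$$
We have $\theta-v=O(1/k)$, so $|\theta(x)-\theta(y)|\le C(|xy|+1/k)$. Schur's test gives $\|P_{\pm\theta}-P\|\le Ck^{-1/2}$ on $L^2$. Hence
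$$\Pi_\theta=P_\theta(I+P_\theta-P_{-\theta})^{-1}$$
is a uniformly bounded operator on $L^2$, holomorphic in $v$.

Let $v$ be real. The Hilbert space that defines $\ep_v$ consists of the holomorphic sections in $L^2(e^{-\theta}dV)$. Multiplication by $e^{-\theta/2}$ maps it isometrically onto a closed subspace $H$ of $L^2$. By Step 1, $P_\theta$ is a projection onto $H$, and its adjoint is $P_{-\theta}$. The orthogonal projection $\Pi$ onto $H$ satisfies $\Pi P_\theta=P_\theta$ and $\Pi P_\theta^*=\Pi$. Thus $\Pi(I+P_\theta-P_{-\theta})=P_\theta$, that is, $\Pi=\Pi_\theta$.

\textbf{Step 3.} Put $e_x(y)=P(y,x)e^{(\theta(y)-v(x))/2}$. For real $v$, Step 1 gives $e^{-v(x)/2}s(x)=\langle e^{-\theta/2}s,e_x\rangle$ for $s$ in our Hilbert space. Therefore $\ep_v(x)=\|\Pi_\theta e_x\|^2$, or
\begin{equation}\label{formula}
\ep_v(x)=\int P(x,y)e^{(\theta(y)-v(x))/2}\,(\Pi_\theta e_x)(y)\,dV(y).
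\end{equation}
The right side is holomorphic in $v$. By \eqref{decay}, the $x$-derivatives of order $j\le2$ of $e_x$, and of the other factor in the integral, have $L^2$ norm $O(k^{(n+j)/2})$. So the right side is $O(k^{n+1})$ in $C_b^2$, which gives the first assertion.

The derivative $\dot\Pi$ of a family of projections through $P$ satisfies $P\dot\Pi P=0$. Hence the differential of \eqref{formula} at $0$ is
$$v\longmapsto-v(x)\ep_0(x)+\int|P(x,y)|^2\Big(v-\frac{\Delta v}k\Big)(y)\,dV(y).$$
Integration by parts completes the proof.
\end{proof}

\section{The metrics with prescribed Bergman function}

In this section the background potential $u'$ depends on $k$, and $(ku')$ is bounded in $\E$. The operator $\D$ is always that of $\omega$. We first describe $I-S$ on smooth functions.

\begin{Lemma}\label{low}
Uniformly for $u$ in a bounded subset of $\E$,
$$\big\|k^2(I-S)u-\tfrac12\D u\big\|_0=O(1/k).$$
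\end{Lemma}

\begin{proof}
Let $t=k^{-6}$. By Lemma \ref{analytic} and Cauchy's estimates,
$$k^{-n}(\ep_{tku}-\ep_0)=-tk\,(k^{-n}\ep_0)(I-S)u+O(t^2k^3).$$
We apply \eqref{diag}, with $N=7$, to $u'+tu$ and to $u'$. Since $\omega_{u'}=\omega+O(1/k)$ in $C_b^\infty$, the same quantity equals
$$-\frac t{2k}\D u+O(tk^{-2})+O(k^{-8}).$$
Divide by $t/k$ and use $k^{-n}\ep_0=1+O(1/k)$.
\end{proof}

On less regular functions we compare $S$ with
$$T=\Big(1-\frac\Delta k\Big)e^{\Delta/k}.$$
We use the standard small time expansion and Gaussian bounds of the heat kernel, which are uniform under bounded geometry \cite{BGV,CGT}. In particular $e^{t\Delta}1=1$, and
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_j\le C_j(1+t^{-j/2})\|f\|_0\quad(t>0),\qquad \|e^{t\Delta}f-f\|_0\le C\sqrt t\,\|f\|_1\quad(t\le1).
\end{equation}

\begin{Lemma}\label{high}
We have $\|(S-T)v\|_0\le Ck^{-1}\|v\|_0$ and $\|(S-T)v\|_0\le Ck^{-2}\|v\|_2$.
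\end{Lemma}

\begin{proof}
Fix $x$. The points $y$ with $|xy|>k^{-1/4}$ contribute $O(k^{-\infty})\|v\|_0$ to both operators. For the others write $y=\exp_x(W/\sqrt k)$. In these coordinates the rescaled metric is Euclidean up to an even term of order $1/k$ and an error of order $k^{-3/2}$. The rescaled heat kernel has an expansion of the form \eqref{near}, with the same leading term. So, with respect to $dW$, both $S$ and $T$ have kernels of the form
$$\pi^{-n}(1-\Delta_W)e^{-|W|^2}+k^{-1}(\text{even polynomial})\,e^{-|W|^2}+O(k^{-3/2}e^{-c|W|})+O(k^{-\infty}),$$
where $\Delta_W$ is the flat Laplacian. This proves the first estimate.

As $(S-T)1=0$, we may replace $v(y)$ by
$$v(y)-v(x)=k^{-1/2}dv_x(W)+O(k^{-1}|W|^2\|v\|_2).$$
The linear term integrates to zero against the even term, and the second estimate follows.
\end{proof}

We have $I-T=m(-\Delta/k)$, where $m(t)=1-(1+t)e^{-t}$. This function has a double zero at $0$ and is positive for $t>0$. Write
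\begin{equation}\label{beta}
\frac{t^2}{m(t)}=t^2+\beta(t),\qquad\beta(t)=\frac{t^2(1+t)e^{-t}}{m(t)}.
\end{equation}

\begin{Lemma}\label{mult}
The operator $\beta(-\Delta/k)$ has a smooth kernel whose $L^1$ norm in either variable is uniformly bounded. In particular it is uniformly bounded on $C^0_b$.
\end{Lemma}

\begin{proof}
The even function $\beta(\lambda^2)$ is holomorphic and rapidly decreasing in a strip about the real axis. So its Fourier transform decays exponentially, with all derivatives. The metrics $k\omega_{u'}$ have uniformly bounded geometry. By the finite propagation speed estimate of Cheeger-Gromov-Taylor \cite{CGT}, the kernel and its derivatives with respect to $k\omega_{u'}$ are $O(e^{-cR})$ at distance $R$, with $c$ independent of $k$. A ball of radius $R$ for this metric has volume at most $CR^{2n}e^{CR/\sqrt k}$, and the lemma follows for large $k$.
\end{proof}

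\begin{Theorem}\label{linear}
Assume $(\mathrm i)$ of Theorem \ref{T1}. For large $k$ and every $\G$-invariant $f\in C_b^2$ there are a $\G$-invariant $v\in\X$ and a constant $c$ such that
$$(I-S)v=f+c,\qquad\|v\|_\X+|c|\le Ck^3\|f\|_2.$$
\end{Theorem}

\begin{proof}
All operators below commute with $\G$, and all functions are $\G$-invariant. Let $\W$ be the Banach space of continuous functions, modulo constants, with finite norm
$$\|v\|_\W=\sup_{x,y}\frac{|v(x)-v(y)|}{1+|xy|}.$$
By \eqref{decay} and $S1=1$, the operator $I-S:\W\to C_b^0$ is bounded, and
\begin{equation}\label{smooth}
\|Sv\|_\X\le Ck\|v\|_\W.
\end{equation}
Let $f\in C^0_b$ with $\|f\|_0\le1$. We first find $v$ and $c$ with
\begin{equation}\label{half}
\|(I-S)v-f-c\|_0\le\tfrac12,\qquad\|v\|_\W+|c|\le Ck^2.
\end{equation}

\textbf{Step 1.} For $\Lambda\ge1$ let $Z=(\Lambda-\Delta)^{-1}=\int_0^\infty e^{-\Lambda t}e^{t\Delta}dt$. Then $\Lambda Z$ is a contraction of $C_b^0$. Since $Z^2=\int_0^\infty te^{-\Lambda t}e^{t\Delta}dt$, estimate \eqref{heat} shows that $Z^2:C_b^0\to C_b^2$ has norm at most $C/\Lambda$. Put
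$$w=(I-\Lambda Z)^2f+k^2Z^2\beta(-\Delta/k)f.$$
As $(I-\Lambda Z)^2=\Delta^2Z^2$, formula \eqref{beta} gives
$$(I-T)w=(I-\Lambda Z)^2f=f-f_1,\qquad f_1=(2\Lambda Z-\Lambda^2Z^2)f.$$
This identity holds on $L^2$ by the spectral theorem. It extends to bounded $f$ by dominated convergence, because all the kernels involved are integrable. Apply the two estimates of Lemma \ref{high} to the two terms of $w$, and use Lemma \ref{mult}. We get
$$\|(S-T)w\|_0\le C/k+C/\Lambda,$$
with $C$ independent of $\Lambda$. Fix $\Lambda$ so that $C/\Lambda\le1/8$.

\textbf{Step 2.} By \eqref{heat}, $\|f_1\|_1$ is bounded. Fix $\tau>0$, independent of $f$ and $k$, so small that $f_2=e^{\tau\Delta}f_1$ satisfies $\|f_2-f_1\|_0\le1/8$. The functions $f_2$ range over a bounded subset of $C_b^\infty$. By (i) and the open mapping theorem for Fr\'echet spaces, we can solve
$$\tfrac12\D u=f_2+c$$
with $\|du\|_0+|c|$ bounded. Interior elliptic estimates, applied to $u-u(x)$ on the unit ball about each $x$, then show that $u$ ranges over a bounded subset of $\E$. By Lemma \ref{low}, $v=w+k^2u$ satisfies
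$$\|(I-S)v-f-c\|_0\le\tfrac14+O(1/k).$$
This proves \eqref{half}.

\textbf{Step 3.} Applying \eqref{half} to the successive remainders and summing, we solve $(I-S)v=f+c$ with $\|v\|_\W+|c|\le Ck^2\|f\|_0$. If $f\in C_b^2$, the identity $v=f+c+Sv$ and \eqref{smooth} give the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (i).

\textbf{Step 1.} We construct a formal solution as in \cite{D1}. Put $U_N=\sum_{j=1}^Nk^{-j}\eta_j$ with $\eta_j\in\E$, and $\gamma=1+\sum_{j=1}^{N+1}\gamma_jk^{-j}$ with $\gamma_j\in\mathbb R$. Using \eqref{diag} and Taylor's formula, expand
$$k^{-n}\ep(k,h_{U_N})-\gamma\,(1+k^{-2}f)$$
in powers of $1/k$. The coefficient of $1/k$ vanishes if $\gamma_1$ is the constant $a_1$. For $1\le j\le N$ the coefficient of $k^{-j-1}$ is
$$-\tfrac12\D\eta_j-\gamma_{j+1}+b_j,$$
where $b_j\in C_b^\infty$ is invariant and is determined by the earlier choices. By (i) we can choose invariant $\eta_j$ and constants $\gamma_{j+1}$ successively, independently of $N$, so that these coefficients vanish. The expression is then $O(k^{-N-2})$ in $C_b^\infty$.

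\textbf{Step 2.} Fix $N\ge6$ and take $u'=U_N$. For invariant $v\in\X$ and $c\in\mathbb R$ set
$$F(v,c)=\frac{e^c\ep_v-k^n\gamma\,(1+k^{-2}f)}{\ep_0}\in C_b^2.$$
Then $\|F(0)\|_2=O(k^{-N-2})$ and $F'(0)(v,c)=c-(I-S)v$. By Lemma \ref{analytic}, $F-F'(0)$ has Lipschitz constant at most $Ckr$ on the ball of radius $r\le1/2$.

Starting from $\xi_0=0$, use Theorem \ref{linear} to choose $\xi_{j+1}$ with
$$F'(0)(\xi_{j+1}-\xi_j)=-F(\xi_j),\qquad\|\xi_{j+1}-\xi_j\|\le Ck^3\|F(\xi_j)\|_2.$$
Take $r=2Ck^3\|F(0)\|_2=O(k^{1-N})$. As long as the iterates lie in the ball of radius $r$,
$$\|F(\xi_{j+1})\|_2\le C'k^4r\,\|F(\xi_j)\|_2\le\tfrac12\|F(\xi_j)\|_2.$$
So they stay in this ball and converge to a zero $(v,c)$ of $F$. The potential $u_{k,N}=U_N+v/k$ has the required Bergman function, and $\|v\|_\X=O(k^{1-N})$.

\textbf{Step 3.} Fix $x_0$. In the formula for $e^{v(x)-v(x_0)}\ep_v(x)$ given by \eqref{formula}, the variable $x$ occurs only in the kernel $P$. This function is therefore smooth, and its derivatives of order $m$ at $x_0$ are $O(k^{n+m/2})$. Since $\ep_v=e^{-c}k^n\gamma\,(1+k^{-2}f)$, the function $v$ is smooth and $\|dv\|_m=O(k^{(m+1)/2})$. The interpolation inequality $\|dv\|_m^2\le C\|dv\|_0\|dv\|_{2m}$ gives
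$$\|d(u_{k,N}-U_N)\|_m\le C_{N,m}k^{(m-N)/2}.$$
Hence there is an increasing sequence $k_N$ such that, for $k\ge k_N$,
$$\|d(u_{k,N}-U_l)\|_m\le k^{-l-1/2}\qquad\text{whenever }l,m\le N/4-1.$$
Put $u_k=u_{k,N}$ for $k_N\le k<k_{N+1}$. Then $du_k\sim\sum_{j\ge1}k^{-j}d\eta_j$ in $C^\infty_b$. This proves (ii) and the last assertions of the theorem.

\textbf{Step 4.} Conversely, assume (ii). By \eqref{diag},
$$k^{-n}\ep(k,h_{u_k})=1+\frac{a_1}k+\frac1{k^2}\Big(a_2-\frac12\D(ku_k)\Big)+O(k^{-3}).$$
So $\D(ku_k)=2(a_2-f)+c_k+O(1/k)$ with bounded constants $c_k$. After subtracting constants, a subsequence of $(ku_k)$ converges smoothly on compact sets to an invariant $u\in\E$ with $\D u=2(a_2-f)+c$. Since $f$ is arbitrary, (i) follows.
\end{proof}

\section{The Poisson equation on Gromov hyperbolic manifolds}

This section does not use the complex structure. Put
$$(x|y)_m=\tfrac12\big(|xm|+|ym|-|xy|\big).$$
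Gromov hyperbolicity means that, for some $\delta\ge0$ and all points,
\begin{equation}\label{hyp}
(x|z)_m\ge\min\{(x|y)_m,(y|z)_m\}-\delta.
\end{equation}

\begin{Theorem}\label{poisson}
Let $M$ be Gromov hyperbolic, with bounded geometry and $\lambda_0>0$. For every real $f\in C_b^\infty$ there is $u\in\E$ with $\Delta u=f$.
\end{Theorem}

The Green potential of $f$ diverges in general. We shall construct a solution that stays within a bounded distance of the expected integral of $f$ along Brownian paths from a base point to $x$.

Let $G$ be the Green function of $-\Delta$ and let $\Gamma=\min\{G,1\}$. Bounded geometry and $\lambda_0>0$ give the standard estimates
\begin{equation}\label{green}
\Gamma(x,y)\le Ce^{-\eta|xy|},\qquad\int\Gamma(x,y)^2dV(y)\le C,\qquad\int_{|xy|\le1}G(x,y)\,dV(y)\le C
\end{equation}
for some $\eta>0$, and $G\asymp\Gamma$ when $|xy|\ge1$. (The second estimate follows from Harnack's inequality and the boundedness of the Green operator on $L^2$.) Ancona's inequality \cite{A1,A2} states that under the hypotheses of Theorem \ref{poisson}, for each $D$,
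\begin{equation}\label{ancona}
\Gamma(x,z)\asymp\Gamma(x,m)\,\Gamma(m,z)\qquad\text{whenever }(x|z)_m\le D.
\end{equation}

If $w$ lies on a minimizing geodesic $[x,z]$, then for every $y$
\begin{equation}\label{ident}
(y|z)_w-(y|x)_w=(y|z)_x-|xw|.
\end{equation}
Take $w$ with $|xw|=\lfloor(y|z)_x\rfloor$. By \eqref{hyp} and \eqref{ident}, the three Gromov products of $x,y,z$ at $w$ are at most $D:=\delta+1$. We call $w$ a \emph{centre} of $x,y,z$.

The next lemma is the known H\"older form of \eqref{ancona}, whose proof goes back to \cite{AS,A1}. We include the argument in the form we need.

\begin{Lemma}\label{holder}
There are $\ell>2D+\delta+3$ and $\kappa>0$ such that, if $(x|z)_m\le D$ and $(x|y)_m>\ell$, then
$$\frac{G(y,z)\,G(x,m)}{G(y,m)\,G(x,z)}=1+O\big(e^{-\kappa(x|y)_m}\big).$$
\end{Lemma}

\begin{proof}
Take $\ell$ large and put $V_j=\{y:(x|y)_m>j\ell\}$ for $j\ge1$. Each nonempty $V_j$ contains $x$. The functions $p=G(\cdot,z)$ and $q=G(\cdot,m)$ are harmonic on $V_1$. On this set $(y|z)_m\le D+\delta$, so $p/q\asymp\Gamma(m,z)$. It suffices to show that the oscillation of $p/q$ decreases by a fixed factor from $V_j$ to $V_{j+1}$.

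Suppose that $V_{j+1}\ne\emptyset$, and let $w\in[m,x]$ satisfy $|mw|=(j+\frac12)\ell$. Let $y\in V_{j+1}$ and $y'\notin V_j$. By \eqref{ident}, both $(y|x)_w$ and $(y'|m)_w$ are at least $\ell/2$. In particular $|wy|,|wy'|\ge\ell/2$. Since $(x|m)_w=0$, two applications of \eqref{hyp} give $(y|y')_w\le2\delta$ when $\ell>4\delta$. Hence
\begin{equation}\label{gate}
G(y,y')\le C\,G(y,w)\,G(w,y'),
\end{equation}
with $C$ independent of $\ell$.

Let $G_j$ be the Dirichlet Green function of $V_j$, and $\nu$ the harmonic measure of $\partial V_j$ seen from $w$, which has mass at most $1$. By \eqref{gate} and \eqref{green},
$$G_j(y,w)=G(y,w)-\int G(y,y')\,d\nu(y')\ge(1-Ce^{-\eta\ell/2})\,G(y,w)\ge\tfrac12G(y,w)$$
if $\ell$ is large. Let $H\ge0$ be harmonic on $V_j$. Harnack's inequality on the unit sphere about $w$ and the maximum principle give $H(y)\ge cH(w)G_j(y,w)$. Together with \eqref{gate} for $y'=m$, this yields
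$$\frac{H(y)}{q(y)}\ge c'\,\frac{H(w)}{q(w)},\qquad y\in V_{j+1}.$$
Apply this to $H=p-q\inf_{V_j}(p/q)$ and to $H=q\sup_{V_j}(p/q)-p$, and add the results. We obtain $\operatorname{osc}_{V_{j+1}}(p/q)\le(1-c')\operatorname{osc}_{V_j}(p/q)$.
\end{proof}

Define
$$N_{xz}(y)=\frac{G(x,y)\,G(y,z)}{G(x,z)}\quad\text{if }|xz|\ge3,\qquad N_{xz}=0\quad\text{otherwise}.$$

\begin{Lemma}\label{add}
We have $\int N_{xz}\,dV\le C(1+|xz|)$. If $(x|z)_m\le D$, then
$$\int|N_{xz}-N_{xm}-N_{mz}|\,dV\le C.$$
\end{Lemma}

\begin{proof}
We claim that for every integer $j$
\begin{equation}\label{slab}
\int_{j\le(y|z)_x<j+1}N_{xz}(y)\,dV(y)\le C.
\end{equation}
The unit balls about $x$ and $z$ contribute $O(1)$, by \eqref{green} and Harnack's inequality. For the other points $y$ of this set, the point $w\in[x,z]$ with $|xw|=j$ is a centre of $x,y,z$. So \eqref{ancona} gives $N_{xz}(y)\le C\,\Gamma(w,y)^2$, and \eqref{slab} follows from \eqref{green}. As $0\le(y|z)_x\le|xz|$, this proves the first assertion.

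The sets $A=\{y:(x|y)_m>\ell\}$ and $B=\{y:(z|y)_m>\ell\}$ are disjoint by \eqref{hyp}. On $A$, Lemma \ref{holder} gives
$$|N_{xz}-N_{xm}|\le Ce^{-\kappa(x|y)_m}N_{xm},$$
and the right side has bounded integral by \eqref{slab} for the pair $m,x$. The same estimate \eqref{slab} bounds the integral of $N_{xm}$ outside $A$. The corresponding statements hold for $B$ and $N_{mz}$. Finally, outside $A\cup B$ the quantity
$$(y|z)_x=|xm|+(z|y)_m-(x|y)_m-(x|z)_m$$
lies in an interval of length $2\ell$. So the integral of $N_{xz}$ there is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Put $a(x,z)=\int N_{xz}f\,dV$. This function is symmetric, and by Lemma \ref{add}
\begin{equation}\label{cocycle}
|a(x,z)|\le C(1+|xz|),\qquad a(x,z)=a(x,m)+a(m,z)+O(1)\quad\text{if }(x|z)_m\le D.
\end{equation}
Fix $o\in M$, and let $\sigma$ be the equilibrium measure of the closed ball of radius $R$ about $o$. It is a positive measure on the boundary of this ball. Its potential $G\sigma$ is at most $1$ everywhere and equals $1$ in the open ball. For $|ox|<R-3$ define
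$$u_R(x)=\int G(x,z)\big(a(o,z)-a(x,z)\big)\,d\sigma(z).$$
The part containing $a(o,z)$ is harmonic in $x$. By Fubini's theorem the other part equals $-\int G(x,y)f(y)\,G\sigma(y)\,dV(y)$. Hence $\Delta u_R=f$.

Let $m_j\in[x,o]$ be the point at distance $j$ from $x$. If $\lfloor(o|z)_x\rfloor=j$, then $m_j$ is a centre of $x,z,o$. For such $z$ in the support of $\sigma$, \eqref{cocycle}, \eqref{ancona} and \eqref{green} give
\begin{gather*}
a(o,z)-a(x,z)=a(o,x)-2a(x,m_j)+O(1)=a(o,x)+O(1+j),\\
G(x,z)\le Ce^{-\eta j}G(m_j,z).
\end{gather*}
Since $G\sigma(x)=1$ and $G\sigma(m_j)\le1$, we obtain
$$|u_R(x)-a(o,x)|\le C\sum_{j\ge0}(1+j)e^{-\eta j}\le C'.$$
Moreover, \eqref{cocycle} gives $|a(o,x)-a(o,x')|\le C$ when $|xx'|\le1$. So the oscillation of $u_R$ on unit balls is bounded independently of $R$ and of the ball. By interior estimates the same is true of all derivatives of $u_R$. A subsequence converges as $R\to\infty$ to the required solution.
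\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

If $\mathrm{Ric}=-g$, then $\D=(\Delta-1)\Delta$. The operator $(1-\Delta)^{-1}$ preserves $C_b^\infty$ and commutes with isometries. Thus (i) of Theorem \ref{T1} holds as soon as $\Delta u=f$ has an invariant solution $u\in\E$ for every invariant $f\in C_b^\infty$.

A bounded domain is \emph{uniformly squeezing} if there is $r>0$ such that each of its points is sent to $0$ by some holomorphic embedding into the unit ball whose image contains the ball of radius $r$. Yeung \cite{Y} proved that the K\"ahler-Einstein metric of such a domain has bounded geometry, is uniformly equivalent to the Kobayashi metric, and is K\"ahler hyperbolic, that is, $\omega$ has a bounded primitive. The last property gives a linear isoperimetric inequality by Stokes' theorem, and hence $\lambda_0>0$.

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion follows from Theorems \ref{T1} and \ref{poisson}, with $\G$ trivial.

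In case (a), Wu-Yau \cite{WY} proved that there is a complete K\"ahler-Einstein metric, uniformly equivalent to the given metric, whose curvature is bounded with all covariant derivatives. The given metric is Gromov hyperbolic, has $\lambda_0>0$ by McKean \cite{Mc}, and has unit balls of volume bounded below. These three properties pass to uniformly equivalent metrics. The volume bound and the curvature bound give a positive injectivity radius \cite{CGT}.

The domains in (b) and (c) are uniformly squeezing, by Kim-Zhang \cite{KZ} and Deng-Guan-Zhang \cite{DGZ} respectively. Their Kobayashi metrics are Gromov hyperbolic, by Zimmer \cite{Z} and Balogh-Bonk \cite{BB} respectively. Yeung's theorem now supplies all the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $M=\Omega(\mu,d_0)$ and $n=d+d_0$.

\textbf{Step 1.} We check that $M$ is uniformly squeezing (compare \cite{DGZ}). Every point is equivalent under $\G$ to a point $(0,sw_0)$, where $w_0$ is a fixed unit vector and $0\le s<1$. We have $N=\prod(1-\lambda_i^2)$ in terms of the singular values of $z$, so $N^\mu\le1-b\|z\|^2$ for some $b>0$. After rescaling $z$, the domain $M$ therefore lies in the unit ball. Its boundary is smooth near $(0,w_0)$, so it contains a small ball tangent to the unit sphere at that point.

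The automorphism of the unit ball that exchanges $0$ and $(0,sw_0)$ sends the ball of small radius $r$ about $0$ to an ellipsoid around $(0,sw_0)$. Its semiaxes are $O(r(1-s))$ in the complex normal direction and $O(r\sqrt{1-s})$ in the other directions. For a fixed small $r$ and all $s$ near $1$, this ellipsoid lies in the tangent ball. The remaining values of $s$ form a compact set. So $M$ is uniformly squeezing, and $\omega$ has bounded geometry.

\textbf{Step 2.} The metric $\omega$ is $\G$-invariant. By Feng \cite[Lemma 4.1]{F} it has a potential
$$\nu\phi(z)+F(t),\qquad\phi=-\mu\ln N,\quad t=\phi+\ln\|w\|^2,\quad\nu>0.$$
As in \cite{F}, we use the variable $x=F'(t)$ and the momentum profile $\varphi(x)=F''(t)$. Both are positive, and both are comparable to $e^t$ as $t\to-\infty$. Put
$$p(x)=(\nu+x)^dx^{d_0-1}.$$
At $z=0$ the metric is block diagonal. Its first block is $(\nu+x)\phi_{i\bar j}(0)$. The second has the eigenvalue $x/\|w\|^2$ with multiplicity $d_0-1$, and the eigenvalue $\varphi/\|w\|^2$ in the radial direction. An invariant function is a function $u(x)$, and for such a function
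\begin{equation}\label{ode}
\Delta u=\frac{(p\varphi u')'}{p},\qquad|\partial u|^2=\varphi\,(u')^2.
\end{equation}

The Einstein equation, restricted to $z=0$, says that $\ln(p\varphi)-d_0t-F$ is a pluriharmonic function of $w$ on the unit ball. It is radial, hence constant. Differentiating in $t$ gives $(p\varphi)'=(x+d_0)p$. The polynomial $p$ has degree $n-1$ and nonnegative coefficients, so $p(y)\ge(y/x)^{n-1}p(x)$ for $0\le y\le x$. Therefore
\begin{equation}\label{profile}
\varphi(x)=\frac1{p(x)}\int_0^x(y+d_0)\,p(y)\,dy\ge\frac{x^2}{n+1}.
\end{equation}

\textbf{Step 3.} Given an invariant $f\in C_b^\infty$, define $u$ by $u(0)=0$ and
$$u'(x)=\frac1{p(x)\varphi(x)}\int_0^xp(y)f(y)\,dy.$$
By \eqref{ode}, $\Delta u=f$ where $w\ne0$. Since $p$ is increasing, \eqref{profile} gives
$$|\partial u|\le\frac{x}{\sqrt{\varphi(x)}}\,\|f\|_0\le\sqrt{n+1}\,\|f\|_0.$$
Thus $u$ is Lipschitz. The set $\{w=0\}$ has real codimension at least $2$, so the equation holds weakly on all of $M$. Interior estimates now show that $u\in\E$. Hence (i) of Theorem \ref{T1} holds, and that theorem gives the invariant balanced metrics.
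\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{A1} Ancona A.: Negatively curved manifolds, elliptic operators, and the Martin boundary. Ann. of Math. \textbf{125}, 495-536 (1987)

\bibitem{A2} Ancona A.: Th\'eorie du potentiel sur les graphes et les vari\'et\'es. Lecture Notes in Math. \textbf{1427}, Springer, 1-112 (1990)

\bibitem{AS} Anderson M., Schoen R.: Positive harmonic functions on complete manifolds of negative curvature. Ann. of Math. \textbf{121}, 429-461 (1985)

\bibitem{BB} Balogh Z., Bonk M.: Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains. Comment. Math. Helv. \textbf{75}, 504-533 (2000)

\bibitem{BGV} Berline N., Getzler E., Vergne M.: Heat Kernels and Dirac Operators. Springer (1992)

\bibitem{BFT} Bi E.C., Feng Z.M., Tu Z.H.: Balanced metrics on the Fock-Bargmann-Hartogs domains. Ann. Global Anal. Geom. \textbf{49}, 349-359 (2016)

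\bibitem{BEY} Bommier-Hato H., Engli\v s M., Youssfi E.-H.: Bergman kernels, TYZ expansions and Hankel operators on the Kepler manifold. arXiv:1601.03721

\bibitem{CL} Cannas Aghedu F., Loi A.: The Simanca metric admits a regular quantization. arXiv:1809.04431

\bibitem{CGT} Cheeger J., Gromov M., Taylor M.: Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. J. Differential Geom. \textbf{17}, 15-53 (1982)

\bibitem{DLM} Dai X., Liu K., Ma X.: On the asymptotic expansion of Bergman kernel. J. Differential Geom. \textbf{72}, 1-41 (2006)

\bibitem{DGZ} Deng F., Guan Q., Zhang L.: Properties of squeezing functions and global transformations of bounded domains. Trans. Amer. Math. Soc. \textbf{368}, 2679-2696 (2016)

\bibitem{D1} Donaldson S.: Scalar curvature and projective embeddings, I. J. Differential Geom. \textbf{59}, 479-522 (2001)

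\bibitem{D2} Donaldson S.: Some numerical results in complex differential geometry. Pure Appl. Math. Q. \textbf{5}, 571-618 (2009)

\bibitem{E1} Engli\v s M.: The asymptotics of a Laplace integral on a K\"ahler manifold. J. Reine Angew. Math. \textbf{528}, 1-39 (2000)

\bibitem{E2} Engli\v s M.: Weighted Bergman kernels and balanced metrics. RIMS K\^oky\^uroku \textbf{1487}, 40-54 (2006)

\bibitem{F} Feng Z.M.: The first two coefficients of the Bergman function expansions for Cartan-Hartogs domains. arXiv preprint (April 2018)

\bibitem{FT} Feng Z.M., Tu Z.H.: Balanced metrics on some Hartogs type domains over bounded symmetric domains. Ann. Global Anal. Geom. \textbf{47}, 305-333 (2015)

\bibitem{Fi} Fine J.: Quantization and the Hessian of Mabuchi energy. Duke Math. J. \textbf{161}, 2753-2798 (2012)

\bibitem{KS} Kerzman N., Stein E.M.: The Cauchy kernel, the Szeg\"o kernel, and the Riemann mapping function. Math. Ann. \textbf{236}, 85-93 (1978)

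\bibitem{KZ} Kim K.-T., Zhang L.: On the uniform squeezing property of bounded convex domains in $\mathbb C^n$. Pacific J. Math. \textbf{282}, 341-358 (2016)

\bibitem{KMM} Kordyukov Y., Ma X., Marinescu G.: Generalized Bergman kernels on symplectic manifolds of bounded geometry. Comm. Partial Differential Equations \textbf{44}, 1037-1071 (2019)

\bibitem{LiM} Liu K., Ma X.: A remark on ``Some numerical results in complex differential geometry''. Math. Res. Lett. \textbf{14}, 165-171 (2007)

\bibitem{LM} Loi A., Mossa R.: Some remarks on homogeneous K\"ahler manifolds. arXiv:1502.00011

\bibitem{LZ} Loi A., Zedda M.: Balanced metrics on Cartan and Cartan-Hartogs domains. Math. Z. \textbf{270}, 1077-1087 (2012)

\bibitem{Lu} Lu Z.: On the lower order terms of the asymptotic expansion of Tian-Yau-Zelditch. Amer. J. Math. \textbf{122}, 235-273 (2000)

\bibitem{MM1} Ma X., Marinescu G.: Holomorphic Morse Inequalities and Bergman Kernels. Progress in Mathematics \textbf{254}, Birkh\"auser (2007)

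\bibitem{MM2} Ma X., Marinescu G.: Exponential estimate for the asymptotics of Bergman kernels. Math. Ann. \textbf{362}, 1327-1347 (2015)

\bibitem{Mc} McKean H.P.: An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature. J. Differential Geom. \textbf{4}, 359-366 (1970)

\bibitem{SS} Sun J., Sun S.: An infinite dimensional balanced embedding problem I: existence. arXiv:2309.01097

\bibitem{WY} Wu D., Yau S.-T.: Invariant metrics on negatively pinched complete K\"ahler manifolds. J. Amer. Math. Soc. \textbf{33}, 103-133 (2020)

\bibitem{Y} Yeung S.-K.: Geometry of domains with the uniform squeezing property. Adv. Math. \textbf{221}, 547-569 (2009)

\bibitem{Z} Zimmer A.: Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type. Math. Ann. \textbf{365}, 1425-1498 (2016)

\end{thebibliography}
}
\end{document}
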